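\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amsfonts}

\title{A Short Proof of the Simultaneous Local-Global Principle for Coprime Linear Recurrence Sequences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Simultaneous Local-Global Principle}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Discrete mathematics}
\keywords{Linear recurrence sequences, Skolem Conjecture, $p$-adic zeros, twisted rational zeros}
\nolinenumbers
\hideLIPIcs

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Qq}{\mathfrak{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}

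\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The Skolem Conjecture predicts that a simple linear recurrence sequence (LRS) without integer zeros has no zeros modulo some integer. Assuming the $p$-adic Schanuel Conjecture, Bacik (2026) proved the corresponding statement for common zeros of two coprime LRS, with a modulus of the form $(pq)^k$. His proof obtains $p$ and $q$ from two different density theorems, in order to exclude the integer and the non-integer twisted rational zeros in turn.

We give a simpler proof, in which only one prime has to be constructed. For a suitable $q$, any sequence of indices witnessing a rational $q$-adic zero is eventually congruent, modulo any prescribed number, to one of finitely many fixed integers. Almost any prime $p$ then rules out these residue classes by periodicity. This gives the full theorem over number fields, and shows in addition that the modulus may be taken to be $pq^k$ for every sufficiently large prime $p$. Beyond the conjecture assumed in the statement, we use only the Skolem--Mahler--Lech theorem and textbook algebra and number theory.
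\end{abstract}

\section{Introduction}

\subsection{The Skolem Problem}
A linear recurrence sequence (LRS) of algebraic numbers can be written as
\begin{align}\label{eqn:exp-poly}
  u_n=\sum_{i=1}^s P_i(n)\lambda_i^n \qquad (n\in\ZZ)\,,
\end{align}
with distinct non-zero algebraic numbers $\lambda_i$ and polynomials $P_i$ with algebraic coefficients. It is \emph{simple} if the $P_i$ are constant, and \emph{non-degenerate} if no quotient $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity. By the Skolem--Mahler--Lech theorem \cite{lech}, a non-zero non-degenerate LRS vanishes at only finitely many integers. The Skolem Problem is to decide whether a given LRS has a zero term. Solutions were announced in December 2026 \cite{baccetti,jianhe}; they work by computing a bound on the size of the zeros.

\subsection{The exponential local-global principle}
A different question is whether the absence of zeros is always explained by a congruence. The Skolem Conjecture asserts that a simple LRS with values in $\ZZ[1/b]$ and no integer zero has no zero modulo some $m$ coprime to $b$. Bartolome, Bilu and Luca \cite{bbl} proved this when the $\lambda_i$ generate a group of rank one, and Bilu \emph{et al.}\ \cite{sms} developed its algorithmic consequences.

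Bacik \cite{bacik} established a conditional analogue for pairs of sequences, which need not be simple. Following \cite[Section 4]{bacik}, call $u$ and $v$ \emph{coprime} if
\begin{align}\label{eqn:coprime}
  u_n=P(n,\mu_1^n,\dots,\mu_r^n)\,,\qquad v_n=Q(n,\mu_1^n,\dots,\mu_r^n)\,,
\end{align}
where $\mu_1,\dots,\mu_r$ are multiplicatively independent algebraic numbers and $P,Q$ are coprime Laurent polynomials with algebraic coefficients. The characteristic roots of such sequences generate a torsion-free group, so Bacik's hypothesis that they are not weakly degenerate is contained in this definition.

\begin{theorem}[Simultaneous Exponential Local-Global Principle]\label{thm:main-intro}
Assume the $p$-adic Schanuel Conjecture. Let $u,v$ be coprime LRS with values in $\ZZ[1/b]$. They have no common integer zero if and only if there is an integer $m\ge1$ coprime to $b$ such that $(u_n,v_n)\not\equiv(0,0)\bmod m$ for all $n\in\ZZ$.

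In that case, for every sufficiently large prime $p$ there are infinitely many primes $q$ such that $m=pq^k$, and hence also $m=(pq)^k$, has this property for some $k\ge1$.
\end{theorem}

The equivalence, with $m=(pq)^k$ for some primes $p,q$, is the main theorem of \cite{bacik}. Our purpose is to prove it more simply; the freedom in choosing $p$ is a by-product. The version over number fields is \cref{thm:main}.

\subsection{\texorpdfstring{$p$}{p}-adic zeros and twisted rational zeros}
A \emph{$q$-adic zero} of $u$ is a limit $x\in\ZZ_q$ of integers $n_j$ for which $u_{n_j}\to0$ $q$-adically. Under the $p$-adic Schanuel Conjecture, such a limit is rational if $u_{n_j}$ and $v_{n_j}$ both tend to $0$ and $u,v$ are coprime \cite{bopw}. It need not be a true zero, even if it is an integer. It is only a \emph{twisted rational zero} (TRZ) in the sense of \cite{trz}: the sum \eqref{eqn:exp-poly} vanishes at $x$ once its terms are multiplied by suitable roots of unity.

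The proof in \cite{bacik} excludes the TRZs in two rounds. First, it analyses the primitive vanishing sub-sums of $u$ and $v$, and uses a theorem of Sgobba \cite{sgobba} to find a prime $p$ at which no integer TRZ is a common $p$-adic zero. It then passes to subsequences modulo a power of $p$, and uses a theorem of Perucca \cite{perucca} to find a prime $q$ that excludes the non-integer TRZs of all the remaining subsequences.

We show that the first round is unnecessary. Primes of the kind used in the second round give more information than the integrality of $x$: they also control the residue class of the $n_j$.

\begin{theorem}\label{thm:confine-intro}
Let $w$ be a non-zero, simple, non-degenerate LRS of rational numbers. There is a finite set $Y\subseteq\ZZ$ such that, for every $B\ge1$, infinitely many primes $q$ have the following property. If integers $n_j$ converge $q$-adically to a rational number $x$, and $w_{n_j}\to0$ $q$-adically, then $x\in Y$ and $n_j\equiv x\bmod B$ for all large $j$.
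\end{theorem}

This is unconditional, and the point is that $Y$ does not depend on $B$. To deduce \cref{thm:main-intro}, eliminate the first variable between $P$ and $Q$ to obtain a single simple LRS $w$. Take any large prime $p$, so that $(u_x,v_x)\not\equiv(0,0)\bmod p$ for all $x\in Y$, and let $B$ be a period of $(u,v)$ modulo $p$. Common zeros modulo a high power of $q$ then lie in $Y+B\ZZ$, and common zeros modulo $p$ do not. Sgobba's theorem, the primitive decompositions and the passage to subsequences are no longer needed.

The other three results that \cite{bacik} imports are Perucca's theorem, the finiteness of TRZs, and the rationality of common $q$-adic zeros. We prove the cases we need in full (\cref{lem:orders,lem:finite,lem:schanuel}), so that no part of the argument rests on those papers.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and classical results}
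Let $\KK$ be a number field, $\OO_\KK$ its ring of integers, and $\OO_S$ its ring of $S$-integers for a finite set $S$ of primes. We write $\KK_\qq$ for the completion at a prime $\qq$, and $\ord_\qq(\gamma)$ for the multiplicative order modulo $\qq$ of a $\qq$-adic unit $\gamma$. Let $\zeta_n$ be a primitive $n$-th root of unity, and let $\Omega$ be the field obtained by adjoining all roots of unity to $\KK$. We use the following classical facts; see \cite{lech} for the first and \cite{neukirch} for the others.
\begin{itemize}
\item \emph{Skolem--Mahler--Lech.} A non-zero non-degenerate LRS has finitely many zeros in $\ZZ$.
\item \emph{Kummer extensions.} Let $\FF$ be a number field containing $\zeta_n$, and let $\theta^n=\gamma\in\FF^\times$. Then $\FF(\theta)/\FF$ is cyclic of some degree $d\mid n$, and $\theta^d\in\FF$. A prime at which $n$ and $\gamma$ are units splits completely in $\FF(\theta)$ exactly when $\gamma$ is an $n$-th power modulo that prime.
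\item \emph{Split primes.} In a Galois extension of number fields of degree $d$, the primes that split completely have Dirichlet density $1/d$.
\item \emph{Powers.} By the $S$-unit theorem, an element of $\KK^\times$ that is not a root of unity is an $n$-th power in $\KK$ for only finitely many $n$.
\end{itemize}

\subsection{\texorpdfstring{$p$}{p}-adic limits of powers}\label{sec:limits}
Call a prime $\qq$ of $\KK$ \emph{good} if it lies above an odd prime $q$ that is unramified in $\KK$. All but finitely many primes are good. For such a prime, $\exp$ and $\log$ are inverse isomorphisms between the elements of $\KK_\qq$ congruent to $0$ and those congruent to $1$ modulo $\qq$. Put $N=|\OO_\KK/\qq|-1$.

Every sequence of integers has a subsequence $n_j$ that lies in one class $c\bmod N$ and converges to some $x\in\ZZ_q$. Then $(n_j-c)/N$ converges to $y=(x-c)/N\in\ZZ_q$. So for each $\qq$-adic unit $\gamma\in\KK$,
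\begin{align}\label{eqn:limit}
  \gamma^{n_j}\longrightarrow\theta(\gamma):=\gamma^c\exp\bigl(y\log\gamma^N\bigr)\,,
  \qquad\text{and}\qquad \theta(\gamma)\equiv\gamma^c \bmod\qq\,.
\end{align}
For $x\in\QQ$, call $\theta$ a \emph{twisted $x$-th power} of $\gamma$ if $\theta^n=\gamma^{nx}$ for some $n\ge1$ with $nx\in\ZZ$. If the limit $x$ above is rational, then $\theta(\gamma)$ is a twisted $x$-th power of $\gamma$: take for $n$ the denominator of $y$. We then regard $\theta(\gamma)$ as an element of $\overline\KK$, through a fixed $\KK$-embedding of $\overline\KK$ in $\overline{\KK_\qq}$.

The following hypothesis, stated as in \cite{bopw}, is used only in \cref{sec:local-global}.
\begin{conjecture}[$p$-adic Schanuel Conjecture]\label{conj:schanuel}
For every prime $p$, if $t_1,\dots,t_n\in\mathbb C_p$ lie in the disc of convergence of $\exp$ and are linearly independent over $\QQ$, then
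\[\trdeg_\QQ\QQ(t_1,\dots,t_n,\exp t_1,\dots,\exp t_n)\ge n\,.\]
\end{conjecture}

\subsection{Roots of unity}
The first part of the next lemma is a form of Mann's theorem \cite{mann,dz}, and the second is a form of results of Chevalley and Schinzel \cite{chevalley,schinzel}. Both follow from one family of automorphisms, by the familiar devices of conjugating a linear relation (compare \cite{evertse}) and of commuting two automorphisms, as in Sah's lemma.

\begin{lemma}\label{lem:roots}
For every $s\ge2$ there is an integer $D=D(\KK,s)\ge1$ with the following properties.
\begin{enumerate}
\item If $\sum_{i=1}^s c_i\xi_i=0$, with $c_i\in\KK$ and roots of unity $\xi_i$, then the sub-sum over those $i$ with $\xi_i^D=1$ also vanishes.
\item If $\gamma\in\KK^\times$ is an $n$-th power in $\Omega$, then $\gamma^D$ is an $n$-th power in $\KK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $f$ such that $\KK\cap\QQ(\zeta_H)\subseteq\QQ(\zeta_f)$ for all $H$, and put $D=f\cdot s!$. Given a multiple $H$ of $D$, choose $t$ with $t\equiv D\bmod D^2$ and with $t\equiv1\bmod\ell$ for each prime $\ell$ dividing $H$ but not $D$. Then $\gcd(t,H)=D$. For $0\le j<s$, the number $1+jt$ is $1$ modulo $D$, and is non-zero modulo each such $\ell$ because $\ell>s$. Hence $\zeta_H\mapsto\zeta_H^{1+jt}$ defines an automorphism of $\QQ(\zeta_H)$ fixing $\zeta_f$, and so extends to an automorphism $\tau_j$ of $\KK(\zeta_H)/\KK$.

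For item 1, take $H$ with $\xi_i^H=1$ for all $i$. Applying $\tau_j$ gives $\sum_i c_i\xi_i(\xi_i^t)^j=0$ for $0\le j<s$. By Vandermonde's determinant, the terms sharing any one value of $\xi_i^t$ sum to zero. Finally, $\xi_i^t=1$ if and only if $\xi_i^D=1$.

For item 2, let $\gamma=\theta^n$, and take $H$ divisible by $n$ with $\theta\in\KK(\zeta_H)$. Every automorphism of $\KK(\zeta_H)/\KK$ commutes with $\tau_1$ and multiplies $\theta$ by some $n$-th root of unity $\zeta$. It therefore multiplies both $\theta^{1+t}$ and $\tau_1(\theta)$ by $\zeta^{1+t}$. So $\theta^{1+t}/\tau_1(\theta)$ lies in $\KK$, and its $n$-th power is $\gamma^t$. As $\gamma^t$ and $\gamma^H$ are $n$-th powers in $\KK$, so is $\gamma^D$.
\end{proof}

Let $A\subseteq\KK^\times$ be a finite set containing no root of unity. By item 2, each element of $A$ is an $n$-th power in $\Omega$ for only finitely many $n$. So there is an integer $\kappa=\kappa(A)\ge1$ such that
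\begin{align}\label{eqn:kappa}
  \text{if some $\gamma\in A$ is an $n$-th power in $\Omega$, then $n\mid\kappa$.}
\end{align}

\subsection{Reductions of algebraic numbers}
The following is a special case of \cite[Corollary 14]{perucca}. A union bound is enough to prove it.

\begin{lemma}\label{lem:orders}
Let $A\subseteq\KK^\times$ be a finite set containing no root of unity, and let $M\ge1$. There are infinitely many primes $\qq$ of $\KK$ such that $M\mid\ord_\qq(\gamma)$ for all $\gamma\in A$.
\end{lemma}
\begin{proof}
Choose $e\geq 1$ with $2^e>\kappa M|A|$, and put $\FF=\KK(\zeta_{M^{e+1}})$. For $\gamma\in A$ and a prime $\ell\mid M$, let $d$ be the degree of $\FF(\gamma^{1/\ell^e})$ over $\FF$. Then $\gamma$ is an $(\ell^e/d)$-th power in $\FF$, so $d\ge\ell^e/\kappa>M|A|$ by \eqref{eqn:kappa}. There are at most $M|A|$ of these extensions, so the densities of their split primes sum to less than $1$. Thus infinitely many primes $\Qq$ of $\FF$ split completely in none of them.

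Take such a $\Qq$ at which $M$ and all $\gamma\in A$ are units, and let $\ell^a>1$ be a prime power dividing $M$. The cyclic group $(\OO_\FF/\Qq)^\times$ has order divisible by $M^{e+1}$, hence by $\ell^{a+e}$. Since $\gamma$ is not an $\ell^e$-th power in this group, the index of $\langle\gamma\rangle$ is not divisible by $\ell^e$. Therefore $\ell^a\mid\ord_\Qq(\gamma)$, and the prime of $\KK$ below $\Qq$ is as required.
\end{proof}

\section{Confining rational \texorpdfstring{$p$}{p}-adic zeros to residue classes}\label{sec:confine}

\subsection{Main theorem}
Throughout this subsection,
\[
  w_n=\sum_{i=1}^s a_i\gamma_i^n \qquad (s\ge1,\ a_i,\gamma_i\in\KK^\times)
\]
is a simple non-degenerate LRS. We first need the finiteness of its TRZs. This is the simple case of a theorem of Bilu \emph{et al.}\ \cite{trz}, and we follow their strategy, which goes back to Laurent \cite{laurent}.

\begin{lemma}\label{lem:finite}
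Suppose $s\ge2$ and $\gamma_1=1$. There are an integer $E\ge1$ and a finite set $T\subseteq\frac1E\ZZ$ with the following property. Let $x\in\QQ$, and let $\theta_i$ be a twisted $x$-th power of $\gamma_i$ for each $i$, with $\theta_1=1$. If $\sum_i a_i\theta_i=0$, then $x\in T$, and $\theta_i^E=\gamma_i^{Ex}$ for some $i\ge2$.
\end{lemma}
\begin{proof}
Take $\kappa$ as in \eqref{eqn:kappa} for $A=\{\gamma_2,\dots,\gamma_s\}$. Fix $\rho_i$ with $\rho_i^\kappa=\gamma_i$ and $\rho_1=1$. Let $D$ be given by \cref{lem:roots} for the field $\KK(\rho_1,\dots,\rho_s)$, and put $E=\kappa D$.

Take the trace of $\sum_i a_i\theta_i=0$ from $\Omega(\theta_1,\dots,\theta_s)$ to $\Omega$. If $\theta_i\notin\Omega$, then some automorphism over $\Omega$ multiplies $\theta_i$ by a root of unity other than $1$, so $\theta_i$ has trace zero. As $a_1\theta_1=a_1$ has non-zero trace, some $\theta_i$ with $i\ge2$ lies in $\Omega$. Write $x=a/n$ in lowest terms. Then $\gamma_i^a$ is $\theta_i^n$ times a root of unity, so it is an $n$-th power in $\Omega$. The same holds for $\gamma_i$, since $\gcd(a,n)=1$. Hence $n\mid\kappa$, and $m=\kappa x$ is an integer.

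We can now write $\theta_i=\xi_i\rho_i^m$ for all $i$, with roots of unity $\xi_i$ and $\xi_1=1$. By \cref{lem:roots},
\[
  \sum_{i\in J}a_i\xi_i\rho_i^m=0\,,\qquad\text{where } J=\{i:\xi_i^D=1\}\ni1\,.
\]
There are finitely many possibilities for $J$ and $(\xi_i)_{i\in J}$. For each of them the left side is a non-zero non-degenerate LRS in $m$, so the Skolem--Mahler--Lech theorem confines $x=m/\kappa$ to a finite set $T$. Finally, the sum vanishes, so $J$ contains some $i\ge2$. For this index, $\theta_i^E=\rho_i^{mE}=\gamma_i^{Ex}$.
\end{proof}

The next theorem contains \cref{thm:confine-intro}. Making the orders highly divisible in order to force $x\in\ZZ$ is Bacik's idea \cite[Section 3]{bacik}; he credits Luca with suggesting the reduction to questions about algebraic numbers modulo a prime. What we add is the parameter $B$.

\begin{theorem}\label{thm:confine}
There is a finite set $Y\subseteq\ZZ$ such that, for every $B\ge1$, infinitely many good primes $\qq$ of $\KK$ have the following property. If integers $n_j$ converge in $\ZZ_q$ to a rational number $x$, and $w_{n_j}\to0$ in $\KK_\qq$, then $x\in Y$ and $n_j\equiv x\bmod B$ for all large $j$.
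\end{theorem}
\begin{proof}
We consider only primes at which the $\gamma_i$ are units, so we may divide by $\gamma_1^n$ and assume $\gamma_1=1$. The statement is vacuous if $s=1$. Otherwise take $E$ and $T$ from \cref{lem:finite}, and put $Y=T\cap\ZZ$. By \cref{lem:orders}, infinitely many good primes $\qq$ satisfy
\[
  EB\mid\ord_\qq(\gamma_i)\qquad(2\le i\le s)\,.
\]
Fix one of them, and note that $B$ divides $N=|\OO_\KK/\qq|-1$.

Let $c\bmod N$ be a class containing $n_j$ for infinitely many $j$. Passing to the limit along these $j$ gives $\sum_i a_i\theta(\gamma_i)=0$, in the notation of \eqref{eqn:limit}. By \cref{lem:finite}, we have $x\in T$ and $\theta(\gamma_i)^E=\gamma_i^{Ex}$ for some $i\ge2$. Modulo $\qq$ this reads
\[
  \gamma_i^{Ec}\equiv\gamma_i^{Ex}\bmod\qq\,.
\]
Thus $EB$ divides the integer $Ex-Ec$, that is, $x\in c+B\ZZ$. So $x\in Y$, and every integer in the class $c\bmod N$ is congruent to $x$ modulo $B$. For all large $j$, the integer $n_j$ lies in such a class.
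\end{proof}

\subsection{A key example}
\begin{example}\label{ex:85}
Bacik \cite{bacik} shows that the coprime sequences
\[
  u_n=-(4^n+1)(4^n-2)(4^n+2)\,,\qquad v_n=n(2n-1)
\]
have a common zero modulo every odd prime power, although $u$ has no integer zero. Two primes are therefore necessary in \cref{thm:main-intro}.

The powers of $4$ modulo $17$ are $1,4,-1,-4$. So $17\mid u_n$ only if $n\equiv2\bmod4$, and the prime $q=17$ confines the zeros to $Y+B\ZZ$ with $Y=\{0\}$ and $B=2$. Modulo $p=5$ the sequence $u$ has period $2$, and $u_0=6\not\equiv0$. Hence $m=85$ works.

Yet $0$ is both a $5$-adic zero (take $n_j=5^j$) and a $17$-adic zero (take $n_j=2\cdot17^j$) of $u$ and $v$. Neither prime avoids this TRZ. It is enough that they detect it in different residue classes.
\end{example}

\section{The simultaneous local-global principle}\label{sec:local-global}
The transcendence input is a variant of a lemma of Bacik, Ouaknine, Purser and Worrell \cite[Section 3.2]{bopw}. The use of unique factorisation in its proof is theirs.

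\begin{lemma}\label{lem:schanuel}
Assume \cref{conj:schanuel}. Let $\qq$ be a good prime of $\KK$, and let $\alpha_1,\dots,\alpha_r\in\KK$ be multiplicatively independent and congruent to $1$ modulo $\qq$. Let $y\in\ZZ_q\setminus\QQ$ and $z_i=\exp(y\log\alpha_i)$. Then $\trdeg_\QQ\QQ(y,z_1,\dots,z_r)\ge r$.
\end{lemma}
\begin{proof}
The numbers $t_i=\log\alpha_i$ are linearly independent over $\QQ$ and have algebraic exponentials. By the conjecture, $\Lambda=\QQ(t_1,\dots,t_r)$ is a rational function field in $r$ variables. A non-trivial $\QQ$-linear relation among the $2r$ numbers $t_i,yt_i$ has the form $U=yV$, where $U$ and $V$ are rational linear forms in the $t_i$ and $V\ne0$.

If $y\notin\Lambda$, there is no such relation. The conjecture then gives $\trdeg_\QQ\Lambda(y,z_1,\dots,z_r)\ge2r$, and the claim follows since $\trdeg_\QQ\Lambda=r$.

If $y\in\Lambda$, then $y$ is a non-constant rational function, and in particular is transcendental. In any relation, $U/V$ must be the expression of $y$ in lowest terms, so the relation is unique up to a scalar. Hence some $2r-1$ of the numbers $t_i,yt_i$ are linearly independent, and the conjecture gives $\trdeg_\QQ\Lambda(z_1,\dots,z_r)\ge2r-1$. So $r-1$ of the $z_i$ are algebraically independent over $\Lambda$, and therefore over $\QQ(y)$. Together with $y$ they give $r$ algebraically independent numbers.
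\end{proof}

Let $u,v$ be LRS of the form \eqref{eqn:exp-poly}, with polynomials in $\OO_S[X]$ and characteristic roots in $\OO_S^\times$. Suppose that they are coprime, and let $\LL\supseteq\KK$ be a number field containing the $\mu_i$ and the coefficients of $P,Q$ in \eqref{eqn:coprime}. By uniqueness of the form \eqref{eqn:exp-poly}, the first variable occurs in $P$ and $Q$ with non-negative exponents only. So they lie in the unique factorisation domain
\[
  \mathcal R=\LL[X_0,X_1^{\pm1},\dots,X_r^{\pm1}]\,,
\]
where their only possible common irreducible factor is $X_0$.

\begin{theorem}[Simultaneous Exponential Local-Global Principle]\label{thm:main}
Assume \cref{conj:schanuel}, and let $u,v$ be as above. They have a common integer zero if and only if they have a common zero modulo every non-zero ideal of $\OO_S$.

More precisely, suppose that they have no common integer zero, and let $\pp\notin S$ be any prime. There is $h\ge1$, equal to $1$ for all but finitely many $\pp$, such that infinitely many primes $\qq\notin S$ satisfy
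\[
  (u_n,v_n)\not\equiv(0,0)\bmod\pp^h\qq^k\qquad\text{for all }n\in\ZZ
\]
for some $k\ge1$. The same then holds modulo $(\pp\qq)^{\max(h,k)}$.
\end{theorem}
\begin{proof}
A common integer zero is a common zero modulo every ideal, so suppose there is none.

\textbf{Elimination.} As $0$ is not a common zero, $X_0$ does not divide both $P$ and $Q$. They are therefore coprime in $\mathcal R$, and by Gauss's lemma also in $\LL(X_1,\dots,X_r)[X_0]$. Clearing denominators in B\'ezout's identity shows that the ideal $(P,Q)$ of $\mathcal R$ contains a non-zero element $R$ not involving $X_0$. Put $w_n=R(\mu_1^n,\dots,\mu_r^n)$. Since the $\mu_i$ are multiplicatively independent, $w$ is non-zero, simple and non-degenerate. Let $Y\subseteq\ZZ$ be the finite set given by \cref{thm:confine} for $w$ over $\LL$.

\textbf{Choice of primes.} We have $(u_x,v_x)\ne(0,0)$ for each $x\in Y$. So there is $h\geq 1$ with
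\begin{align}\label{eqn:choice-p}
  (u_x,v_x)\not\equiv(0,0)\bmod\pp^h\qquad\text{for all }x\in Y\,,
\end{align}
and $h=1$ works for all but finitely many $\pp$. The ring $\OO_S/\pp^h$ is finite and the characteristic roots are units, so $(u,v)$ has a period $B$ modulo $\pp^h$. Let $\Qq$ be a prime of $\LL$ given by \cref{thm:confine} for this $B$, lying above $\qq\subseteq\OO_\KK$ and $q\in\ZZ$. After discarding finitely many choices, $\qq\notin S$ and the $\mu_i$ are units at $\Qq$.

\textbf{Conclusion.} Suppose that for each $k$ there is a common zero $n_k$ modulo $\pp^h\qq^k$. Pass to a subsequence as in \cref{sec:limits}, for the field $\LL$ and the prime $\Qq$, with limit $x=c+Ny\in\ZZ_q$. By \eqref{eqn:limit}, both $P$ and $Q$ vanish at the point
\[
  \bigl(x,\theta(\mu_1),\dots,\theta(\mu_r)\bigr)\,.
\]
If $x$ were irrational, this point would have transcendence degree at least $r$, by \cref{lem:schanuel} with $\alpha_i=\mu_i^N$. As $\mathcal R$ has dimension $r+1$, the prime ideal of elements vanishing at the point would have height at most one. It would then be principal, contradicting the coprimality of $P$ and $Q$. So $x\in\QQ$.

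Now $R$ also vanishes at the point, so $w_{n_k}\to0$ in $\LL_\Qq$. By \cref{thm:confine}, $x\in Y$ and $n_k\equiv x\bmod B$ for all large $k$ in the subsequence. Therefore
\[
  (u_x,v_x)\equiv(u_{n_k},v_{n_k})\equiv(0,0)\bmod\pp^h\,,
\]
which contradicts \eqref{eqn:choice-p}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main-intro}]
One direction is immediate. For the other, choose $\KK$ and $S$ so that \cref{thm:main} applies and $S$ contains the primes dividing $b$. Every sufficiently large prime $p$ lies below some $\pp\notin S$ with $h=1$. Let $q$ lie below one of the resulting primes $\qq$. Then $p,q\nmid b$, and a common zero modulo $pq^k$ would be a common zero modulo $\pp\qq^k$.
\end{proof}

\section{Closing remarks}

\subsection{The hypothesis and effectivity}
The primes $\pp$ and $\qq$ are chosen unconditionally. \cref{conj:schanuel} is needed only at the prime $q$, to show that the exponent $k$ exists. That step uses compactness, so it gives no bound on $k$ and does not answer the question about such a bound raised in \cite[Section 5.1]{bacik}. A proof of the $p$-adic Schanuel Conjecture has recently been announced by OpenAI, as reported in \cite{anabelian}. We have not examined it, and we keep the conjecture as a hypothesis, as in the original theorem.

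\subsection{Other local-global principles}
The proof of \cref{thm:main} applies unchanged to any finite family of LRS whose Laurent polynomials have no factor common to all of them. It does not give the Skolem Conjecture for a single sequence. There \cref{thm:confine} still deals with the rational $q$-adic zeros, but nothing in our argument excludes irrational ones.

\paragraph*{AI Declaration}
This paper, including its proofs, was produced by an AI system.

\end{document}
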